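# Universality of finite size scaling at the Anderson transition for weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasi-one-dimensional localization length of the weakly disordered three-dimensional Anderson model near the band edge is independent of the distribution of the potential, up to an explicit correction. The proof covers the box, the Gaussian and all other sufficiently regular distributions with finite moments. It applies to infinitely long bars whose width, in units of the disorder length, diverges as a power. It follows that, if scaling holds in this regime, the critical exponent and the entire scaling function are universal.

&nbsp;

Disorder can localize an electron [1], and in three dimensions the scaling theory [2] predicts a continuous transition between localized and extended states. Its critical behavior should not depend on how the random potential is distributed.

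The evidence for this is numerical. Following MacKinnon [3], Slevin and Ohtsuki [4] compared the box, Gaussian and Lorentz distributions. They studied the ratio $\Lambda$ of the localization length on a bar to its width. After allowing for corrections to scaling they found common values $\nu\approx1.57$ for the exponent and $\Lambda_c\approx0.576$ for the critical ratio. Larger simulations confirmed the agreement [5] and gave $\nu=1.572\pm0.003$ for the box distribution [6]. Such work can test only finitely many distributions, and only to finite precision.

For weak disorder the transition is expected near the band edge. Economou, Soukoulis, Cohen and Zdetsis argued, using approximate theories, that the behavior there is universal after a shift of the energy [7]. Elgart, following Spencer, proved localization just below the shifted edge [8]. On the metallic side, recent preprints establish absolutely continuous spectrum [9] and, in finite volume inside the band, random matrix statistics for general distributions [10]. Convergence of the lowest levels on a torus to those of a white noise potential was proved in two dimensions in [11], and the three-dimensional white noise operator was constructed in [12]. None of these results compares $\Lambda$ for two distributions. The difficulty is that $\Lambda$ is determined by an exponentially small amplitude, at a real energy, in an infinite system.

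In this paper we prove such a comparison, to our knowledge for the first time. It assumes neither localization, diffusion nor scaling. We use Lindeberg's replacement method [13], the single-site $t$-matrix familiar from the coherent potential approximation [14], and rank-one averaging in the manner of Aizenman and Molchanov [15]. The main new step bounds the relative sensitivity of the end-to-end amplitude to a local change of potential, uniformly in the rest of the bar.

The Hamiltonian is that of [4],
$$
(H\psi)(x)=-\sum_{y\sim x}\psi(y)+\lambda V_x\psi(x),
$$
on a bar of length $M$ with a periodic $L\times L$ cross section. The $V_x$ are independent with density $p$, mean $0$ and variance $1$. We call $p$ *admissible* if it is bounded, is bounded away from zero on some interval, and has finite moments $\mu_n$ of all orders. Let $G=(H-E)^{-1}$, and let $G_{1M}$ be its block joining the two end slices. We define the inverse localization length by the standard Green function formula for the smallest positive Lyapunov exponent [16],
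$$
\gamma=-\lim_{M\to\infty}\frac1M\,\mathbb E\ln\|G_{1M}\|,\qquad \Gamma_p=L\gamma=1/\Lambda . \tag{1}
$$
Our estimate is proved at finite $M$, so it applies equally to upper or lower limits.

Let $g=(-\Delta)^{-1}(0,0)=0.2527\ldots$, where $\Delta$ is the Laplacian on $\mathbb Z^3$. We replace $(\lambda,E,L)$ by scaling variables $(w,e,\ell)$ through
$$
\begin{aligned}
\lambda&=w+g\mu_3w^2,\qquad L=\ell\,w^{-2},\\
E&=-6-g\lambda^2+g^2\mu_3\lambda^3-g^3(\mu_4-2)\lambda^4+e\,w^4 .
\end{aligned}\tag{2}
$$
Here $w^{-2}$ is the length at which disorder becomes strong at the band edge, so the critical regime is $\ell\gg1$. The mobility edge is expected at $e=O(|\ln w|)$. Our result is the following.

*For every $\eta>0$ there is $\epsilon>0$ such that, for any admissible $p$ and $q$ and all sufficiently small $w$,*
$$
\big|\Gamma_p(w,e,\ell)-\Gamma_q(w,e,\ell)\big|\le \ell^{3}\,w^{1/3-\eta} \tag{3}
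$$
*for all $|e|\le w^{-\epsilon}$ and all widths with $\ell\ge1$.*

In the proof $\epsilon$ is small and fixed. Constants $C,c$ may depend on $p,q,\epsilon$, except that a constant $C$ in an exponent is absolute. We write $X\lesssim Y$ for $|X|\le w^{-o(1)}Y$, uniformly as $w\to0$. A quantity is *negligible* if it is $O(w^n)$ for every $n$. The $\ell^2$ norm on a set $U$ is $\|\cdot\|_U$.

We first explain (2). Write $H-E=-\Delta+v$, with $v_x=\lambda V_x+\bar v$ and $\bar v=-E-6=g\lambda^2+O(w^3)$. Since all moments are finite, there is $v_{\max}\lesssim w$ such that the event $|v_x|>v_{\max}$ has negligible probability and contributes negligibly to each moment. Condition on its complement and expand the $t$-matrix $\tau=v/(1+gv)$:
$$
\begin{aligned}
\mathbb E\tau&=\bar v-g(\lambda^2+\bar v^2)+g^2(\mu_3\lambda^3+3\lambda^2\bar v)-g^3\mu_4\lambda^4+O(w^5)\\
&=-ew^4+O(w^5),\\
\mathbb E\tau^2&=\lambda^2-2g\mu_3\lambda^3+O(w^4)=w^2+O(w^4).
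\end{aligned}\tag{4}
$$
Thus (2) matches the first two moments of $\tau$.

Next we reduce (3) to a local statement. For vectors $\alpha,\beta$ supported on the first and last slices put
$$
u=G\alpha,\qquad u'=G\beta,\qquad T=(\alpha,G\beta).
$$
The average of $\ln|T|$ over independent standard Gaussian $\alpha,\beta$ differs from $\ln\|G_{1M}\|$ by an amount bounded in terms of $L$ alone. Also $G_{1M}\ne0$, since $G\beta$ vanishes identically if it vanishes on the first slice. We may therefore fix $\alpha,\beta$ with $T\neq0$ almost surely. All bounds will be uniform in them.

As a function of one $v_x$, $T$ is fractional linear. If $s$ has bounded density and second moment, then $\ln|s-a|-\ln(1+|a|)$ is bounded in mean square, uniformly in $a$. Taking $s=v_x/w$, we see that resampling $n$ sites, from either law, produces an amplitude $\tilde T$ with
$$
\big(\mathbb E\ln^2|T/\tilde T|\big)^{1/2}\le Cn. \tag{5}
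$$

Let $r_j$ be the largest power of two not exceeding $w^{-2+j\epsilon}$. Divide the bar into blocks with sides between $r_5/4$ and $r_5/2$, and change the law from $p$ to $q$ one block at a time. Put the origin at the center of the current block and let $Q_j=\{|x|_\infty\le r_j\}$. We shall prove that, if $Q_1$ avoids the end slices, this step changes $\mathbb E\ln|T|$ by at most
$$
w^{1/3-C\epsilon}. \tag{6}
$$
By (5) the remaining blocks contribute an amount bounded independently of $M$. There are at most $CML^2r_5^{-3}$ blocks, so (6) gives $|\Gamma_p-\Gamma_q|\le\ell^3w^{1/3-C\epsilon}$, which is (3). From now on the $v_x$ are independent and each has one of the two laws. We need four preliminary statements, (A)–(D).

The first says that the disorder is weak below the length $w^{-2}$; a diagrammatic relative is in [8]. Let $\sigma=1/m$ be a power of two in $[r_6,r_2]$, and define on $\mathbb Z^3$
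$$
D_0=(-\Delta+m^2)^{-1},\qquad D=(-\Delta+m^2+v1_{Q_1})^{-1}.
$$
Put $k_0(x)=(1+|x|)^{-1}(1+m|x|)^{-3}$ and $k(x)=\exp(-c_0m|x|)\,k_0(x)$. For a small $c_0>0$ the standard random walk estimates give
$$
D_0(x)\le Ck(x),\qquad |\nabla D_0(x)|\le \frac{Ck(x)}{1+|x|},\qquad D_0(0)=g+O(m),
$$
and $D_0(x)\ge c/(1+|x|)$ for $|x|\le\sigma$. The sums $\sum k_0^n$ for $n=1,2,3,4$ are of order $\sigma^2,\sigma,\ln\sigma,1$. Since one of $|x-z|$, $|z-y|$ is at least $|x-y|/2$,
$$
k(x-z)k(z-y)\le Ck(x-y)\,[k_0(x-z)+k_0(z-y)]. \tag{7}
$$

(A) *Outside an event of negligible probability, $|v|\le v_{\max}$ on $Q_1$ and, for all such $\sigma$ and all $x,y\in Q_1$,*
$$
|D(x,y)-D_0(x-y)|\le w^{\epsilon/2}k(x-y),\qquad D(x,x)-g\lesssim w. \tag{8}
$$
*The bounds persist when any one $v_z$ is moved within $[-v_{\max},v_{\max}]$.*

To prove this, condition on $|v|\le v_{\max}$ in $Q_1$. For $J\subset Q_1$ let $D^J$ be defined with the potential $v1_J$, and set
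$$
\Phi_J=\min\Big\{1,\ \max_{x,y\in Q_1}\frac{|D^J(x,y)-D_0(x-y)|}{k(x-y)}\Big\},
$$
with $\Phi_J=1$ if $D^J$ does not exist. If $|D^J|\le Ck$ on $Q_1$, the rank-one formula shows that the inverse still exists after $v_z$ is changed, and that
$$
\text{change of }D^J(x,y)\lesssim w\,k(x-z)k(z-y). \tag{9}
$$
We prove $\mathbb E\Phi_J\le1/4$ by induction on $|J|$. By (7) and (9), adding a site changes $\Phi$ by $\lesssim w$. The induction hypothesis therefore gives $\mathbb E\Phi_{J'}\le1/2$ for all $J'\subset J$.

We use Theorem 6.7 of [17]: if $Z$ is a function of independent variables and $\sum_z(Z-\inf_{v_z}Z)^2\le s$, then $\mathbb P(Z>\mathbb EZ+t)\le \exp(-t^2/2s)$. For $Z=\Phi_{J'}$ the sum vanishes unless some one-site modification has $\Phi<1$, and in that case $|D^{J'}|\le Ck$. Applying (7) and (9) to the maximizing pair $x,y$ gives $s\lesssim w^2\sigma\le w^{2\epsilon}$. Hence $\mathbb P(\Phi_{J'}=1)\le\exp(-w^{-\epsilon})$. We redefine $D^{J'}$ to be zero on this event. This causes only negligible errors, relative to $k(x-y)$, in moments of order up to $\ln^2w$.

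Let $X^z$ denote $X$ with $v_z$ resampled. The martingale decomposition and Burkholder's inequality [18] give, in probabilistic $L^n$ norms with $n\ge2$,
$$
\|X-\mathbb EX\|_n^2\le Cn^2\sum_z\|X-X^z\|_n^2,\qquad
|\mathrm{Cov}(X,Y)|\le\sum_z\|X-X^z\|_2\|Y-Y^z\|_2 .
$$
Take $n=\ln^2w$ and use (7) and (9). Outside a negligible event, $D^{J'}(x,y)$ deviates from its mean by $\lesssim w^\epsilon k(x-y)$, and $D^{J'}(x,x)$ by $\lesssim w$. Moreover, by Hölder's inequality,
$$
\mathrm{Cov}\big(D^{J'}(z,z),D^{J'}(z,y)\big)\lesssim w^2k(z-y)\sum k_0^3\lesssim w^2k(z-y).
$$

It remains to locate the means. With $d_z=D^{J\setminus z}(z,z)-g$, the resolvent identity reads
$$
D^J(x,y)=D_0(x-y)-\sum_{z\in J}D_0(x-z)\,\frac{\tau_z}{1+\tau_zd_z}\,D^{J\setminus z}(z,y).
$$
The average of the fraction over $v_z$ is $\mathbb E\tau_z-d_z\mathbb E\tau_z^2+O(w^3d_z^2)$. Let $\bar d$ be the maximum of $|\mathbb ED^{J'}(x,x)-g|$ over $x\in Q_1$ and $J'\subset J$. By (4) and the variance and covariance bounds,
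$$
\mathbb ED^{J}(x,y)-D_0(x-y)\lesssim(w^{4-\epsilon}+w^2\bar d)\sum_zk(x-z)k(z-y), \tag{10}
$$
and likewise for each $J'$. For $x=y$ this gives $\bar d\lesssim m+w^{2\epsilon}\bar d$, so $\bar d\lesssim m\le w$. By (7) the right side of (10) is then $\lesssim w^{2\epsilon}k(x-y)$. Thus $\Phi_J\lesssim w^\epsilon$ outside a negligible event, uniformly in $J$. This closes the induction and, with (9), proves (A).

We use (A) through an approximate mean value property. Suppose $(H-E)h=a\delta_y$ on a cube $Q'\subset Q_1$ containing $y$. Multiply $h$ by the indicator of the interior of $Q'$, apply $D^{-1}$, and then apply $D$. If $x\in Q'$ is at distance at least $\sigma w^{-\epsilon/2}$ from the boundary, the decay of $k$ suppresses the boundary terms, and
$$
h(x)=aD(x,y)+m^2\sum_{z\in Q'}D(x,z)h(z) \tag{11}
$$
up to a negligible multiple of $|a|+\max_{Q'}|h|$.

The second statement says that two solutions of moderate growth cannot avoid each other. Partition $\mathbb Z^3$ into cubic *cells* of side $b=r_7$.

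(B) *Assume (8) and let $j=1$ or $3$. Let $h_1,h_2$ be real solutions of $(H-E)h_i=a_i\delta_{y_i}$ on $Q_j$, with $y_i\in Q_{j+2}$ and*
$$
0<\max_{Q_j}|h_i|\le w^{-90}\|h_i\|_{2Q_{j+2}} .
$$
*For small $w$ there is a cell in $Q_j$ on which each $h_i$ has constant sign, varies by a factor of at most $1.1$, and satisfies $|h_i|\ge r_j^{-3/2}\|h_i\|_{2Q_{j+2}}$.*

We argue by compactness. Suppose (B) fails along a sequence $w\to0$. The quantity
$$
N_\sigma(h)=\sum_{x\in Q_j}\exp(-c_0|x|/\sigma)\,h(x)^2
$$
increases with $\sigma$. Between $r_{j+2}$ and $r_{j+1}$ there are about $\epsilon\log_2(1/w)$ doublings of $\sigma$, and $N_\sigma(h_1)N_\sigma(h_2)$ grows by at most $w^{-C}$. So at some dyadic $\sigma$ in this range $N_{2\sigma}(h_i)\le CN_\sigma(h_i)$ for both $i$. Normalize $N_\sigma(h_i)=\sigma^3$. The doubling bound forces half of $N_\sigma(h_i)$ to come from $|x|\le C\sigma$.

Drop the index $i$ and consider $|x|=O(\sigma)$. By the Cauchy–Schwarz inequality, $m^2\sum_{z\in Q_j}k(x-z)|h(z)|=O(1)$. Taking the $\ell^2$ norm of (11) over $|x-y|\le\sigma$, and using the lower bound on $D_0$, gives $|a|\le C\sigma$. Hence, by (8),
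$$
h=h^\circ+o\Big(\frac{\sigma}{1+|x-y|}\Big),\qquad h^\circ=aD_0(\cdot-y)+m^2D_0(1_{Q_j}h).
$$
By the gradient bound, the second term of $h^\circ$ changes by $O(|x-x'|^{1/2}\sigma^{-1/2})$ between $x$ and $x'$. The first is $O(\sigma/(1+|x-y|))$, and is Lipschitz on the scale $\sigma$ away from $y$.

Along a subsequence, therefore, each $h_i(\sigma\,\cdot)$ converges locally in $L^2$, and locally uniformly off one point. The limits are nonzero by the normalization. They are harmonic off those points, because $-\Delta h^\circ=a\delta_y+m^2(h-h^\circ)$. Being real analytic, they are both nonzero at some point, and nearly constant on a small ball around it. Since $b\ll\sigma\ll r_j$, this ball contains a cell with the required properties. This contradiction proves (B).

The third statement gives crude bounds that hold with very high probability.

(C) *Outside an event of probability $w^{20}$, the conclusions of (A) hold, $|G(x,y)|\le w^{-40}$ on $Q_1$, and for all $y,z\in Q_3$*
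$$
|u(y)|\le w^{-86}|u(z)|,\quad |u'(y)|\le w^{-86}|u'(z)|,\quad |u(y)u'(z)|\le w^{-126}|T|. \tag{12}
$$

For fixed vectors $f,f'$, the element $(f,Gf')$ is fractional linear in $v_x$, with derivative $-(Gf)(x)(Gf')(x)$. Unless it vanishes identically, its logarithmic derivative is a sum of at most two terms $\pm1/(v_x-a)$. The density of $v_x$ is at most $C/w$, so
$$
|(Gf)(x)(Gf')(x)|\le w^{-40}|(f,Gf')| \tag{13}
$$
fails with probability at most $Cw^{39}$. The same holds for $|G(x,x)|\le w^{-40}$, since $G(x,x)$ has the form $1/(v_x-a)$. Impose these bounds for all $x\in Q_1$ and all $f,f'$ among $\alpha$, $\beta$ and $\delta_y$, $y\in Q_1$. This makes $O(w^{-18})$ conditions. The choice $f=f'=\delta_y$ gives the bound on $G$.

For $y\in Q_3$, the equation for $G(\cdot,y)$ at $y$ shows that $\|G(\cdot,y)\|_{2Q_3}\ge1/13$. Apply (B) with $j=1$ to $G(\cdot,y)$ and $G(\cdot,z)$. It gives a site $x$ where both have modulus at least $w^3$, so $|G(y,z)|\ge w^{46}$ by (13). Now (13) also gives $|u(y)G(y,z)|\le w^{-40}|u(z)|$, its analogue for $u'$, and $|u(z)u'(z)|\le w^{-40}|T|$. These imply (12).

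The fourth statement gives bounds of nearly the natural size. Put
$$
K=w^{-1/3},\qquad Y_1=Kw^{-4},\qquad Y_2=K^2w^{-4-13\epsilon},
$$
and let $\|G\|_{Q_5}$ be the Hilbert–Schmidt norm of $G$ restricted to $Q_5\times Q_5$.

(D) *Outside an event of probability $w^{-C\epsilon}/K$,*
$$
\|G\|_{Q_5}\le Y_1,\qquad \|u\|_{Q_5}\|u'\|_{Q_5}\le Y_2|T|. \tag{14}
$$

The idea is to average over a collective shift of the potential. By admissibility, the density of $v_x/w$ dominates a fixed multiple of a translate of a fixed $\cos^2$ bump. We can thus mark each site independently, with a fixed positive probability, and draw $v_x/w$ from the bump at marked sites. Outside a negligible event every cell $B\subset Q_1$ has at least $cb^3$ marked sites. Call their set $U_B$, and condition on the marks.

Let $U$ be a set of marked sites and consider the lines $s\mapsto v+s1_U$. If an event meets every segment of length $\rho\le\infty$ in a set of $s$-measure at most $a$, then its probability is at most
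$$
a\,\big(C|U|^{1/2}/w+1/\rho\big). \tag{15}
$$
Indeed, the joint density $P$ of the variables in $U$ obeys $\sup_IP\le\int_I(|\partial_sP|+P/\rho)\,ds$ on each segment $I$. Sum over segments and integrate over lines. Finally $\int|\partial_sP|\le C|U|^{1/2}/w$, because $\partial_s\ln P$ is a sum of $|U|$ independent centered terms of variance $C/w^2$.

For $f$ supported in $U$, the element $(f,Gf)$ along a line has the form $\sum_ia_i/(s-s_i)$, with real $s_i$, $a_i\ge0$ and $\sum a_i\le\|f\|^2$. By Boole's identity [19] its modulus exceeds $t$ on a set of measure $2\sum a_i/t$. Let $f_B=1_{U_B}/|U_B|$. Polarization, (15) with $U=U_B\cup U_{B'}$ and $\rho=\infty$, and a union bound give
$$
|(f_B,Gf_{B'})|\le Kw^2\quad\text{for all cells }B,B'\subset Q_1,
$$
outside probability $w^{-C\epsilon}/K$. Assume this and (C).

Take $\sigma=r_4$ and $R=G-D$, and let $R_n$ be the maximum of $|R(x,y)|$ on $nQ_3$. For $x,y\in(n+\frac12)Q_3$, (11) gives
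$$
R(x,y)=m^2\sum_{z\in(n+1)Q_3}D(x,z)R(z,y)+O(m).
$$
If $x,x'$ lie in one cell, then
$$
m^2\sum_{z\in Q_1}|D(x,z)-D(x',z)|\le C(w^{\epsilon/2}+mb)\le Cw^{\epsilon/2}.
$$
As $R$ is symmetric, it oscillates by at most $C(m+w^{\epsilon/2}R_{n+1})$ on each product of cells meeting $nQ_3$. Also $|(f_B,Df_{B'})|\le C/b$. Therefore
$$
R_n\le CK/b+Cw^{\epsilon/2}R_{n+1}.
$$
Iterating $\lceil90/\epsilon\rceil$ times and using (C), we obtain
$$
|G(x,y)|\le \frac{C}{1+|x-y|}+\frac{CK}{b}\qquad (x,y\in Q_3).
$$
This gives the first half of (14). It also bounds the operator norm of the restriction $G_{UU}$ by $Y=CKb^2$, for $U=U_B$ and $B\subset Q_3$.

For such $U$ put $P_U=\|u\|_U\|u'\|_U$ and $t=K^2w^{-4}$, and consider the event
$$
\|G_{UU}\|\le Y,\qquad |(u,u')_U|\ge P_U/2,\qquad P_U>t|T|. \tag{16}
$$
Suppose it holds at $s=0$. Along the line,
$$
u(s)|_U=(1+sG_{UU})^{-1}u|_U,\qquad T(s)-T=-s\,\big(u,(1+sG_{UU})^{-1}u'\big)_U ,
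$$
and $u'$ transforms like $u$. For $|s|\le1/(10Y)$ it follows that $|T(s)-T|\ge|s|P_U/3$ and $P_U(s)\le(10/9)^2P_U$. If (16) also holds at such an $s$, then $|s|\le7/t$. So (15), with $\rho=1/(10Y)$ and $a=14/t$, bounds the probability of (16) by $C/K$.

Exclude (16) for all cells in $Q_3$. If $u$ or $u'$ vanishes on $Q_3$ there is nothing to prove. Otherwise (12) lets us apply (B) with $j=3$ to $u$ and $u'$. On the resulting cell the first two conditions of (16) hold, so $P_U\le t|T|$. On the other hand $P_U\ge c(b/r_3)^3\|u\|_{Q_5}\|u'\|_{Q_5}$. This proves (D).

We can now carry out the replacement. Let $T_0$ be the amplitude with an independent sample of law $p$ in the block and the same potential outside. We compare $\mathbb E\ln|T/T_0|$ for the two laws in the block. If $\xi$ is the difference of the two potentials, and $G_0$ is the Green function belonging to $T_0$, then
$$
T_0=T-(u,\xi u')+(u,\xi G_0\xi u').
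$$
By (C), this identity and its counterpart with the roles exchanged give $\big|\ln|T/T_0|\big|\le C|\ln w|$ outside probability $2w^{20}$.

Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Choose a smooth $\zeta$ with bounded derivatives, $|\zeta|\le2\ln^2w$, and $\zeta(s)=s$ for $|s|\le\ln^2w$. Define
$$
\Psi=\chi\Big(\frac{\|G\|_{Q_5}^2}{Y_1^2}\Big)\,
\chi\Big(\frac{\|u\|_{Q_5}^2\|u'\|_{Q_5}^2}{Y_2^2T^2}\Big)\,\zeta\big(\ln|T/T_0|\big),
$$
with $\Psi=0$ if $G$ does not exist or $T=0$. Use (D), and use (5) with $n\le w^{-6}$ on the event of probability $2w^{20}$. For either law this gives
$$
\mathbb E\,\big|\ln|T/T_0|-\Psi\big|\le w^{-C\epsilon}/K. \tag{17}
$$
Since $\Psi\lesssim1$, conditioning the block variables on $|v|\le v_{\max}$ changes $\mathbb E\Psi$ negligibly.

Now change the law one site at a time. Fix a site $x$ of the block and freeze all other variables. Outside a negligible event, (8) holds for every allowed $v_x$. We may assume $\Psi\ne0$ at some value $v_x=v_*$, and we mark quantities at that value with a star. They satisfy (14) up to a factor of two.

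Apply (11) with $Q'=Q_5$ and $\sigma=r_6$. Its last term is at most $C\sigma^{-3/2}\|h\|_{Q_5}$. Taking $h=u_*$, $u_*'$ and $G_*(\cdot,y)$ in turn,
$$
\begin{gathered}
|u_*(x)|\le w^{3-C\epsilon}\|u_*\|_{Q_5},\qquad |u'_*(x)|\le w^{3-C\epsilon}\|u'_*\|_{Q_5},\\
\|G_*(\cdot,x)\|_{Q_5}\le C\sigma^{1/2}+C\sigma^{-3/2}Y_1\le Kw^{-1-C\epsilon}.
\end{gathered}\tag{18}
$$
One more application, to $h=G_*(\cdot,x)$, gives $G_*(x,x)-g\lesssim w+Kw^{2-C\epsilon}\lesssim w$.

Moving $v_x$ to $0$ multiplies the left sides of (18), and $G_*(x,x)$, by $1/(1-v_*G_*(x,x))$. So the Green function $\hat G$ at $v_x=0$ exists, and $d=\hat G(x,x)-g\lesssim w$. For general $v_x$,
$$
G(y,z)=\hat G(y,z)-t\,\hat G(y,x)\hat G(x,z),\qquad t=\frac{\tau_x}{1+\tau_xd}.
$$
The four quantities $G/Y_1$, $u/\|u_*\|_{Q_5}$, $u'/\|u'_*\|_{Q_5}$ and $T/T_*$ are therefore affine in $t$. By (18) the slopes of the first three have norm at most $Kw^{2-C\epsilon}$ on $Q_5$. The slope of the last is at most $w^{6-C\epsilon}Y_2$. All are bounded by
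$$
\kappa=K^2w^{2-C\epsilon}\le w .
$$
Over the whole range of $v_x$ these quantities stay within $o(1)$ of their starred values. There $\Psi$ is a smooth function of them with derivatives $\lesssim1$. Hence $\partial_t^n\Psi\lesssim\kappa^n$ for $n\le3$. Since $\partial_\tau^nt\lesssim w^{n-1}$, the chain rule gives
$$
\partial_\tau^n\Psi\lesssim\kappa\,w^{n-1},\qquad n=1,2,3 .
$$

Expand $\Psi$ to second order at $\tau=0$. By (4), changing the law at $x$ changes $\mathbb E\Psi$ by
$$
\lesssim\ \kappa\cdot w^5+\kappa w\cdot w^4+\kappa w^2\cdot w^3 .
$$
The block has at most $w^{-6}$ sites, so the total change is at most $K^2w^{1-C\epsilon}$. With $K=w^{-1/3}$, this and (17) give (6). The proof of (3) is complete.

What does (3) imply for the critical parameters? Take $\eta=1/60$. In the window
$$
|e|\le w^{-\epsilon},\qquad 1\le\ell\le w^{-1/10}, \tag{19}
$$
we have $|\Gamma_p-\Gamma_q|\le w^{1/60}$. Any scaling form that describes one admissible distribution in this window therefore describes every other, with the same parameters and a vanishing extra error. This includes forms with irrelevant and nonlinear scaling variables, as in [4]. The range of $\ell$ diverges as $w\to0$, and this suffices to fix the exponent.

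To make this precise, say that $p$ *obeys scaling* if
$$
\Gamma_p\to F_p(x)\quad\text{whenever}\quad w\to0,\ \ \ell\to\infty,\ \ (e-e_p)\,\ell^{1/\nu_p}\to x\in[-\infty,\infty]
$$
within (19). Here $F_p$ decreases continuously and strictly from $\infty$ to $0$. The critical point satisfies $|e_p(w)|\le w^{-\epsilon}/2$, and $\nu_p(w)$ lies in a compact subset of $(0,\infty)$. No relation between different distributions is assumed.

*If admissible $p$ and $q$ both obey scaling, then*
$$
F_p=F_q,\qquad \nu_p-\nu_q=o(1/|\ln w|),\qquad e_p-e_q\to0. \tag{20}
$$

To see this, fix a real $x$ and put $e=e_p+x\ell^{-1/\nu_p}$. By (3), $\Gamma_q\to F_p(x)$. With $\varphi=F_q^{-1}\circ F_p$, it follows that
$$
(e_p-e_q)\,\ell^{1/\nu_q}+x\,\ell^{1/\nu_q-1/\nu_p}\to\varphi(x).
$$
The first term thus tends to $\varphi(0)$, and the coefficient of $x$ to $\varphi(1)-\varphi(0)>0$. These limits must be the same for $\ell\simeq w^{-1/10}$ and $\ell\simeq w^{-1/20}$. That forces them to be $0$ and $1$, so $\varphi(x)=x$ and (20) follows.

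In particular $\Lambda_c=1/F(0)$ is the same for the two distributions. If the exponents do not vary with $w$, they are exactly equal. Equation (2) also gives the non-universal shift of the mobility edge. For the box and Gaussian distributions normalized as in [4], $w=W/\sqrt{12}$, and $\mu_4=9/5$ and $3$ respectively. Under the same hypothesis,
$$
E_c^{\rm Gauss}-E_c^{\rm box}=-\frac{g^3}{120}\,W^4+o(W^4).
$$

These results have limits. The bound (3) is unconditional, whereas (20) assumes that a scaling transition exists in the window (19), which we have not proved. We do not determine the value of $\nu$. We do not reach the band-center transition at strong disorder simulated in [4–6], nor the limit $L\to\infty$ at fixed $w$. The Lorentz distribution has no variance and is not covered. We do not claim that the power $1/3$ is optimal.

In summary, we have proved that at weak disorder near the band edge all admissible potentials share the same finite size scaling of the localization length, with explicit scaling variables and a power-law bound on the correction. In this regime universality is no longer a separate hypothesis, since it follows from scaling itself.

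&nbsp;

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] A. MacKinnon, J. Phys.: Condens. Matter **6**, 2511 (1994).

[4] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **82**, 382 (1999).

[5] K. Slevin and T. Ohtsuki, New J. Phys. **16**, 015012 (2014).

[6] K. Slevin and T. Ohtsuki, arXiv:1805.11781.

[7] E. N. Economou, C. M. Soukoulis, M. H. Cohen and A. D. Zdetsis, Phys. Rev. B **31**, 6172 (1985); C. M. Soukoulis *et al.*, J. Non-Cryst. Solids **77–78**, 47 (1985).

[8] A. Elgart, Duke Math. J. **146**, 331 (2009), arXiv:0804.3347.

[9] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[10] F. Yang and J. Yin, arXiv:2612.36895.

[11] K. Chouk, J. Gairing and N. Perkowski, arXiv:1609.02471.

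[12] C. Labbé, arXiv:1809.03718.

[13] J. W. Lindeberg, Math. Z. **15**, 211 (1922). For its use with resolvents see S. Chatterjee, Ann. Probab. **34**, 2061 (2006), and L. Erdős, H.-T. Yau and J. Yin, Probab. Theory Relat. Fields **154**, 341 (2012).

[14] P. Soven, Phys. Rev. **156**, 809 (1967).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] A. MacKinnon and B. Kramer, Z. Phys. B **53**, 1 (1983).

[17] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[18] D. L. Burkholder, Astérisque **157–158**, 75 (1988).

[19] G. Boole, Phil. Trans. R. Soc. London **147**, 745 (1857).
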